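\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\II}{\mathbb I}
\newcommand{\JJ}{\mathbb J}
\newcommand{\TT}{\mathbb T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bi}{\mathbf i}
\newcommand{\bd}{\mathbf d}
\newcommand{\bt}{\mathbf t}
\newcommand{\tev}{\widetilde{ev}}
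\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\lc}{\operatorname{lc}}

\begin{document}

\title{Extended quasimap $I$-functions and the Lagrangian cone of an orbifold GIT quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a complete intersection in a representation of a connected reductive group $G$, and suppose that its GIT quotient is a smooth projective Deligne--Mumford stack. We enlarge the small quasimap $I$-function by one variable for each element of a basis of Chen--Ruan cohomology. We prove an abelianization and quantum Lefschetz formula for the enlarged series, and we show that it parametrizes the whole genus-zero Lagrangian cone. Nothing is assumed about convexity, centralizers, or the abelian quotient. Every projective quasimap target, even one with disconnected structure group, has a presentation of this kind.
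\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The genus-zero Gromov--Witten invariants of a smooth projective Deligne--Mumford stack $\cY$ are encoded in its Lagrangian cone. When $\cY$ is a GIT quotient of an affine l.c.i.\ variety, the small quasimap $I$-function of \cite{CCK} is a point of this cone by a theorem of Zhou \cite{Z}. Webb \cite{We} computed that point by an abelianization and quantum Lefschetz formula which needs no convexity.

One point carries limited information, because there is no divisor equation for twisted sectors. Twisted insertions are supplied by extended $I$-functions for toric stacks \cite{CCIT} and for complete intersections in them \cite{Wa1,JSZ}; see also \cite{Wa2} for zero loci of sums of semipositive line bundles. For nonabelian groups the closest result is that of Sultani and Webb \cite{SW}. Their extended presentations reach the fundamental classes of the sectors indexed by Weyl-invariant elements of a maximal torus. As they show, this leaves out the $3$-cycles in $BS_3$ and some sectors of weighted Grassmannians.

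The purpose of this paper is to extend Webb's formula from one point to the entire cone (Theorems \ref{thm:mirror} and \ref{thm:formula}). All twisted sectors and all cohomology classes occur as insertions, including primitive and odd classes. We also remove the hypotheses of \cite{We} on centralizers, on stability in the ambient space, and on the connectedness of the group.

We replace an orbifold marking by an ordinary point at which the quasimap is required to lie in a lattice. The difficulty is that two such points may collide while their monodromies do not commute. We handle this by closing up the family of lattices in a Quot scheme. Several ingredients come from earlier work. Light markings are due to Ciocan-Fontanine and Kim \cite{CK2}, and they are compared with orbifold markings through Hecke modifications in \cite[Sec~5]{Sh}. Our lattices come from the dictionary between orbifold and parahoric bundles \cite{BS}, and their factorization is in the sense of \cite{BD}. The polynomiality argument on graph spaces goes back to \cite{Gi,CK1,CCK}. Zhou's theorem is used as an input.

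The formula has one limitation. The terms with $n$ insertions involve classical intersection theory on an auxiliary variety $\cB_\bi$, which is the same for all curve classes. We evaluate the resulting rational functions in several cases (Section \ref{sec:closed}), but we do not have a closed expression for them in general. We also do not treat noncompact or torus-equivariant targets.

\subsection{Setup and main theorems}\label{sec:setup}
Let $G$ be a connected complex reductive group with maximal torus $T$, Weyl group $W$, a choice of positive roots, and a character $\theta$. Let $V$ and $E$ be representations of $G$, let $s:V\to E$ be an equivariant polynomial map, and let $Y$ be its zero scheme. We assume:
\begin{enumerate}
\item $s$ is a regular section and $Y$ is reduced (it may be reducible);
\item the $\theta$-semistable locus $Y^s$ is smooth and nonempty, with finite stabilizers;
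\item $\CC[Y]^G=\CC$.
\end{enumerate}
Put $\cY=[Y^s/G]$. By Proposition \ref{prop:linear}, every projective quasimap target arises in this way. For $d\geq\deg s$, the \emph{homogenization} of $(V,E,s)$ is
\[
\bigl(V\oplus\CC,\;E\oplus\CC,\;(v,y)\mapsto(y^ds(v/y),\,y-1)\bigr).
\]
It has the same zero scheme and satisfies the same assumptions.

Let $I\cY$ be the inertia stack, $\iota$ its involution, and $\cH=H^*(I\cY,\QQ)$. With the conventions of Section \ref{sec:conv}, the \emph{Lagrangian cone} $\mathcal L$ is the set of values of
\[
J(\bt,z)=1+\frac{\bt(-z)}z+\sum_{m,\delta}\frac{q^\delta}{m!}\,\tev_{\bullet*}\Bigl(\frac{\prod_{j=1}^m ev_j^*\bt(\psi_j)}{z(z-\psi_\bullet)}\cap[\mathcal K_{0,m+\bullet}(\cY,\delta)]^\vir\Bigr).
\]

For $\lambda\in\mathfrak t_\QQ=\mathrm{Hom}(\chi(T),\QQ)$ let $g_\lambda=\exp(2\pi i\lambda)\in T$. Let $G_\lambda$ be the identity component of its centralizer, and let $V_\lambda,E_\lambda,Y_\lambda$ be its fixed loci in $V,E,Y^s$. The letters $\rho,\xi,\epsilon$ run over the roots of $G$, the weights of $V$, and the weights of $E$, with multiplicity. We identify a character with its first Chern class. As in \cite{We}, set
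\[
C^\circ(\lambda,\xi)=\frac{\prod_{\lambda(\xi)<k<0}(\xi+kz)}{\prod_{0<k\le\lambda(\xi)}(\xi+kz)},\qquad
C(\lambda,\xi)=\begin{cases}\xi\,C^\circ(\lambda,\xi)&\lambda(\xi)\in\ZZ_{<0},\\ C^\circ(\lambda,\xi)&\text{otherwise,}\end{cases}
\]
where $k$ runs through $\lambda(\xi)+\ZZ$.

\subsubsection{The mirror theorem}
The new variables are indexed by the following objects.

\begin{definition}
An \emph{extension datum} $\bd=(\mu,Z,V',E',\gamma)$ consists of
\begin{itemize}
\item $\mu\in\mathfrak t_\QQ$ with $0\le\mu(\rho)\le1$ for every positive root $\rho$;
\item a smooth connected projective variety $Z$ with an action of $G_\mu/\langle g_\mu\rangle$;
\item equivariant subbundles $V'\subset Z\times V_\mu$ and $E'\subset Z\times E_\mu$ with $s(V')\subset E'$;
\item a homogeneous class $\gamma\in H^*_{G_\mu}(Z)$.
\end{itemize}
\end{definition}

The map $s$ gives a section of $E'$ over the total space of $V'$. Its localized Euler class restricts to a class $0^![V']$ on $F_\bd=\{(b,v)\in V':v\in Y^s\}$. Using the proper map $ev:[F_\bd/G_\mu]\to I\cY$, $(b,v)\mapsto(v,g_\mu)$, put
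\[
\phi_\bd=\iota_*ev_*(\gamma\cap0^![V'])\in\cH .
\]
We call $\bd$ \emph{tautological} if $Z$ is a point, $V'=V_\mu$ and $E'=E_\mu$. If moreover $\gamma=1$, then $\phi_\bd$ is a positive multiple of the fundamental class of the sector of $g_\mu^{-1}$. Every sector occurs in this way.

Fix data $\bd_1,\dots,\bd_\ell$, write $\phi_i=\phi_{\bd_i}$, and introduce variables $x_i=\sum_{k\geq0}x_{i,k}z^k$. The \emph{extended $I$-function} $\II(x,z)$ is a sum of localization residues (Definition \ref{def:I}), and $\II(0,z)$ is the small $I$-function. Define $\nu$ by $\nu(x,-z)=[z\II(x,z)-z]_+$.

\begin{theorem}\label{thm:mirror}
\leavevmode
\begin{enumerate}
\item The extended $I$-function lies on the cone: $\II(x,z)=J(\nu(x,\cdot),z)$.
\item We have $\II(x,z)=1+z^{-1}\sum_ix_i\phi_i$, modulo terms of positive degree in $q$ and terms at least quadratic in $x$.
\item If $(V,E,s)$ is a homogenization, the data can be chosen so that $\phi_1,\dots,\phi_\ell$ is a basis of $\cH$. Whenever the $\phi_i$ form a basis, $x\mapsto\II(x,z)$ is a bijection onto $\mathcal L$.
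\end{enumerate}
\end{theorem}

In particular, $\II$ determines all genus-zero descendant invariants of $\cY$.

\subsubsection{Abelianization and quantum Lefschetz}
To a sequence $\bi=(i_1,\dots,i_n)$ in $\{1,\dots,\ell\}$, Section \ref{sec:lattices} attaches a smooth $G\times\CC^*$-variety $\cB_\bi$ that is projective over $\AA^n$. It carries an equivariant class $\gamma_\bi$ and equivariant families of $\CC[u]$-lattices $\cV\subset V(u)$ and $\cE\subset E(u)$ with $s(\cV)\subset\cE$. These depend on the extension data, but not on $\theta$ or on a curve class. Let $K_V=V[u]-\cV$ and $K_E=E[u]-\cE$, which are virtual bundles of finite rank. Write $x_\bi=\prod_jx_{i_j}$ and $\mu_\bi=\sum_j\mu_{i_j}$.

Given $\lambda\in\mathfrak t_\QQ$, let a finite cover $\TT$ of $\CC^*$ act through $t\mapsto(t^\lambda,t)$. Let $\cB_\bi^\lambda$ be its fixed locus, with normal bundle $\mathcal N$. Put
\[
\cV^\lambda=\{(b,v)\in\cB^\lambda_\bi\times V_\lambda:u^\lambda v\in\cV_b\},\qquad F_\bi^\lambda=\{(b,v)\in\cV^\lambda:v\in Y^s\},
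\]
and define $\cE^\lambda$ in the same way as $\cV^\lambda$. As before, $s:\cV^\lambda\to\cE^\lambda$ defines a class $0^![\cV^\lambda]$ on $F^\lambda_\bi$. Consider the natural map
\[
\varphi:\bigsqcup_{g\in T}[(Y^s)^g/T]\longrightarrow I\cY .
\]
Let $ev$ map $[F^\lambda_\bi/T]$ to the component $g=g_\lambda$ of its source, and set
\[
\Theta_\bi^\lambda=\iota_*ev_*\Bigl(\frac{\gamma_\bi\,e(K_V^\mov)}{e(\mathcal N)\,e(K_E^\mov)}\cap0^![\cV^\lambda]\Bigr).
\]

\begin{theorem}\label{thm:formula}
The extended $I$-function is determined by the formula
\begin{equation}\label{eq:main}
\varphi^*\II(x,z)=\sum_{n,\bi}\frac{x_\bi}{n!}\sum_{\lambda\in\mathfrak t_\QQ}q^{\lambda-\mu_\bi}\,
\frac{\prod_\xi C^\circ(\lambda,\xi)}{\prod_\rho C(\lambda,\rho)\prod_\epsilon C^\circ(\lambda,\epsilon)}\;\Theta^\lambda_\bi .
\end{equation}
\end{theorem}

The roots in the denominator are interpreted in Lemma \ref{lem:pushpull}. For $n=0$ the variety $\cB_\bi$ is a point, and we recover \cite[Cor~1.1.9]{We} for projective targets. That result assumes that centralizers are connected and that semistable points of $V$ are stable for both $G$ and $T$.

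After pushing forward to the ambient space, all curve classes are governed by one rational function for each $\bi$. Let $H$ denote the $T$-equivariant parameters, and let $e_\kappa$ be the Euler class with $\kappa$ added to every Chern root. Define, by $T\times\CC^*$-localization,
\[
R_\bi(H,z,\kappa)=\int_{\cB_\bi}\gamma_\bi\,\frac{e(K_V)}{e_\kappa(K_E)}.
\]
Let $V^s\subset V$ be the stable locus, and let $j$ be the inclusion of $I\cY$ in $I[V^s/G]$.

\begin{corollary}\label{cor:ambient}
The series $\varphi^*j_*\II$ is obtained from \eqref{eq:main} by replacing the summand of $\frac{x_\bi}{n!}q^{\lambda-\mu_\bi}$ with
\[
\Biggl[R_\bi(H+\lambda z,z,\kappa)\,\frac{\prod_\xi C(\lambda,\xi)\prod_{\lambda(\epsilon)\in\ZZ_{\geq0}}(\epsilon+\kappa)}{\prod_\rho C(\lambda,\rho)\prod_\epsilon C^\circ(\lambda,\epsilon)|_{\epsilon\mapsto\epsilon+\kappa}}\Biggr]_{\kappa=0}\mathbf 1_{g_\lambda^{-1}}.
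\]
The bracket is multiplied out as a rational function before it is evaluated.
\end{corollary}

\subsubsection{Bigger $I$-functions}
Write $\varphi^*\II(0,z)=\sum_\lambda q^\lambda I_\lambda$ for the $n=0$ part of \eqref{eq:main}.

\begin{corollary}\label{cor:big}
For any $W$-invariant polynomials $h_i$ on $\mathfrak t$, the series
\[
\sum_\lambda q^\lambda\exp\Bigl(z^{-1}\sum_ix_ih_i(H+\lambda z)\Bigr)I_\lambda
\]
is the pullback under $\varphi$ of a point of $\mathcal L$.
\end{corollary}

For projective targets this proves the nonequivariant form of the conjecture of \cite{CK2,CCK} recalled in \cite[Sec~1.1.3]{We}. It is proved in \cite{CK2,CCK} in the presence of a torus action with isolated fixed points and one-dimensional orbits, and in \cite{Wa1} for toric complete intersections.

\subsection{Conventions and notation}\label{sec:conv}
We work over $\CC$, with rational cohomology. Markings are gerbes without sections, and $\psi$-classes are those of the coarse curve. We identify the cohomology of the rigidified inertia stack $\bar I\cY$ with $\cH$ by pullback. As in \cite{CCK}, $\tev_*=\mathbf a\,\iota_*ev_*$, where $\mathbf a$ is the order of the isotropy at the marking. If $ev$ lifts to $I\cY$, then $\tev_*$ equals $\iota_*ev_*$ for the lift \cite[Rmk~3.4.5]{We}.

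Curve classes $\delta$ lie in $\frac1e\mathrm{Hom}(\chi(G),\ZZ)$ for a fixed, sufficiently divisible $e$. The \emph{degree} of $q^\delta$ is $\delta(\theta)$. The Novikov ring $\Lambda$ consists of sums of monomials of nonnegative degree, with finitely many terms below any given degree. Since all divisor insertions are allowed, the divisor equation recovers the invariants of individual classes in $H_2(\cY,\QQ)$.

Points of $\mathcal L$ have coefficients in a power series ring over $\Lambda$, possibly with odd variables. Let $\mathfrak m$ be the ideal generated by these variables and the $q^\delta$ of positive degree. The arguments $\bt$ and $x$ have coefficients in $\mathfrak m$ and are polynomial in $z$ modulo each power of $\mathfrak m$. The variable $x_i$ has the parity of $\gamma_i$, and signs are fixed by keeping each variable next to its class.

We use the following theorem \cite[Thm~1.12.2]{Z}, which holds in these conventions by \cite[Sec~1.6]{Z}. Let $J^{0+}$ be defined like $J$, with $0^+$-stable quasimaps in place of stable maps and with the small $I$-function in place of the term $1$. Then
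\begin{equation}\label{eq:zhou}
J^{0+}(\bt,z)=J(\bt+\nu(0,\cdot),z).
\end{equation}
We use virtual localization \cite{GP} in the form proved for quasi-smooth Deligne--Mumford stacks in \cite{AKLPR}, which requires no global resolution.

\section{Presentations and inertia stacks}

\subsection{Linear presentations}
We first show that the setup of Section \ref{sec:setup} is no restriction on a projective target.

\begin{proposition}\label{prop:linear}
Let $G_0$ be a reductive group, possibly disconnected, with a character $\theta_0$. Let $X$ be an affine l.c.i.\ $G_0$-variety with $\CC[X]^{G_0}=\CC$. Then there are a product $G$ of general linear groups, a character $\theta$, a regular equivariant section $s:V\to E$ with zero scheme $Y$, and an isomorphism $[X/G_0]\cong[Y/G]$ identifying $L_{\theta_0}$ with $L_\theta$.
\end{proposition}

\begin{proof}
There is a unique closed orbit. By Luna's slice theorem \cite[III.1]{Lu}, $X=G_0\times_{G_1}X_1$, where $G_1$ is reductive and the only closed orbit in the affine variety $X_1$ is a fixed point $o$. The variety $X_1$ is l.c.i. Let $U_0,U_1$ be the cohomology groups of its tangent complex at $o$.

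Let $G=\prod GL(U)$, where $U$ runs over $U_0$, $U_1$, $\mathfrak g_1$, $\CC_{\theta_0}$ and a faithful representation of $G_1$. Then $G_1\subset G$ and $\theta_0$ extends to a character $\theta$ of $G$. The variety $Y=G\times_{G_1}X_1$ is affine and l.c.i., and $[Y/G]=[X/G_0]$.

Embed $Y$ in a representation $V_1$, and then in $V=V_1\oplus\mathfrak g\oplus U_0$. The normal space $N_o$ satisfies $V-N_o=\mathfrak g-\mathfrak g_1+U_0-U_1$ in the representation ring of $G_1$. Hence $N_o$ is the restriction of the $G$-representation $E=V_1\oplus\mathfrak g_1\oplus U_1$. The ideal $\mathcal I_Y$ surjects onto the sections of the conormal bundle over the closed orbit $Go$. By reductivity there is an equivariant $s:V\to E$ whose components lie in $\mathcal I_Y$ and generate it near $Go$.

The support of $\mathcal I_Y/(s)$ is closed, invariant, and disjoint from $Go$. It is therefore disjoint from $Y$. Choose an invariant function $h$ that equals $1$ on $Y$ and $0$ on this support. Then $Y$ is the zero scheme of $(s,wh-1)$ on $V\oplus\CC$. Its codimension is $\dim E+1$ at $o$, and hence everywhere, so this section is regular.
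\end{proof}

\subsection{Abelianization on a sector}
Every element of finite order in $G$ is conjugate to $g_\mu$ for some $\mu$ with $0\le\mu(\rho)\le1$ for all $\rho>0$. Indeed, these inequalities define the closed fundamental alcove. For $g\in T$ let $W_g\subset W$ be its stabilizer, and let $\Delta_g$ be the product of the positive roots that are trivial on $g$.

\begin{lemma}\label{lem:pushpull}
Let $U=(Y^s)^g$. Let $P\supset T$ be a parabolic subgroup of $Z_G(g)^0$ with Weyl group $W_P$, and let $\pi:[U/P]\to[U/Z_G(g)]$ be the projection. For $\alpha\in H^*_P(U)$,
\[
\varphi^*\pi_*\alpha=\sum_{w\in W_g/W_P}w\Bigl(\frac{\alpha}{e(\mathfrak z_G(g)/\mathfrak p)}\Bigr),
\]
in the sense that equality holds after multiplying by $\Delta_g$ and cancelling denominators. Moreover, $\Delta_g\varphi^*$ is injective on $H^*_{Z_G(g)}(U)$.
\end{lemma}

\begin{proof}
Put $G'=Z_G(g)^0$, with Weyl group $W'$. The map $[U/G']\to[U/Z_G(g)]$ is a Galois cover with group $W_g/W'$, so we may replace $Z_G(g)$ by $G'$. By Leray--Hirsch, $H^*_P(U)$ is generated by $H_P^*(\mathrm{pt})$ as a module over $H^*_{G'}(U)$. The formula thus reduces to localization on $G'/P$. Injectivity holds because $\Delta_g$ has integral $\pm|W'|$ over the flag variety of $G'$.
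\end{proof}

\subsection{Realizing cohomology classes}

\begin{lemma}\label{lem:all}
If $(V,E,s)$ is a homogenization, the classes $\phi_\bd$ span $\cH$.
\end{lemma}

\begin{proof}
Write $s=(s_0,y-1)$ with $s_0$ homogeneous. Fix $\mu$ in the alcove and a connected component $U$ of the smooth variety $Y_\mu$. Since $y=1$ on $Y$, the variety $U$ embeds in $\PP(V_\mu)$. Let $Z$ be a $G_\mu$-equivariant resolution of its closure that is an isomorphism over $U$. Let $V'$ be the pullback of the tautological line, and let $E'=0\oplus\CC$.

Since $s_0$ vanishes on the cone over $U$, we have $s(V')\subset E'$. The induced section of $E'$ is $y-1$, which is transverse to zero, and $F_\bd=U$. So $\iota^*\phi_\bd$ is the pushforward of $\gamma|_U$ along $[U/G_\mu]\to I\cY$. These maps are finite \'etale and together cover $I\cY$, so their pushforwards span $\cH$.

It remains to show that $H^k_{G_\mu}(Z)\to H^k_{G_\mu}(U)$ is onto. The target is pure of weight $k$, because $[U/G_\mu]$ is a smooth proper Deligne--Mumford stack. The image contains the weight-$k$ part by \cite[Cor~3.2.17]{De}, applied to smooth finite-dimensional approximations of the Borel construction.
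\end{proof}

\section{Lattices and their collisions}\label{sec:lattices}

\subsection{The lattices of an extension datum}\label{sec:one}
Let $\cO=\CC[[u]]$ and $\mathbb G=G(\cO)\rtimes\mathrm{Aut}(\cO)$. This group acts on $V((u))$ and $E((u))$, commuting with $s$. The element $(h,t)\in G\times\CC^*\subset\mathbb G$ sends $\sigma(u)$ to $h\sigma(t^{-1}u)$. Let $B^-$ be the negative Borel subgroup, and let $\mathbb B\subset\mathbb G$ be its preimage under $\mathbb G\to G$.

Fix a datum $\bd$. Writing $V^\xi$ for the weight spaces, put
\[
\mathbb V_\mu=\bigoplus u^{\lceil\mu(\xi)\rceil}V^\xi[[u]].
\]
This is the set of $\sigma$ for which $\lc(\sigma)=\lim_{u\to0}u^{-\mu}\sigma$ exists, and the limit lies in $V_\mu$. Define $\mathbb E_\mu$ likewise. Equivariance of $s$ gives $s(\mathbb V_\mu)\subset\mathbb E_\mu$ and $\lc\circ s=s\circ\lc$.

An element $h\in G(\cO)$ with $h(0)\in B^-$ is a product of an element of $T(\cO)$ and of root group elements. The latter vanish to order at least $0$ for $\rho<0$ and at least $1$ for $\rho>0$. In both cases the order is at least $\mu(\rho)$, so $\lim_{u\to0}u^{-\mu}hu^\mu$ exists. These limits form a Borel subgroup $B_\mu\subset G_\mu$, whose roots are
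\[
\{\rho<0:\mu(\rho)=0\}\cup\{\rho>0:\mu(\rho)=1\}.
\]
A change of coordinate $u\mapsto cu+\cdots$ multiplies $\lc$ by $c^\mu\in T/\langle g_\mu\rangle$. We obtain a homomorphism $\mathbb B\to B_\mu/\langle g_\mu\rangle$ for which $\lc$ is equivariant. On $T\times\CC^*$ it is $(h,t)\mapsto ht^{-\mu}$.

Let $\tilde Z=\mathbb G\times_{\mathbb B}Z$, a smooth projective $Z$-bundle over $G/B^-$. It carries $\mathbb G$-equivariant families of lattices, equal at $[1,b]$ to $\mathbb V=\lc^{-1}(V'_b)$ and $\mathbb E=\lc^{-1}(E'_b)$. They satisfy
\begin{equation}\label{eq:lattice}
s(\mathbb V)\subset\mathbb E,\qquad \operatorname{ord}h(\sigma)\geq k\mu(\theta)
\end{equation}
for $\sigma\in\mathbb V$ and every semi-invariant $h\in\CC[V]$ of weight $k\theta$.

Let $\omega_\mu$ be $e(\mathfrak g_\mu/\mathfrak b_\mu)$ divided by the order of the Weyl group of $G_\mu$, so that $\int_{G_\mu/B_\mu}\omega_\mu=1$. Let $\tilde\gamma\in H^*_{\mathbb G}(\tilde Z)=H^*_{\mathbb B}(Z)$ be the pullback of $\gamma\omega_\mu$. Finally, fix $N\geq1$ such that the lattices of all of $\bd_1,\dots,\bd_\ell$ lie between $u^N$ and $u^{-N}$ times the standard lattice.

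\subsection{Collisions}
Let $C\to S$ be a smooth separated relative curve over a smooth base, and let $\cP$ be a $G$-bundle on $C$. Twisting $\tilde Z_i$ by the $\mathbb G$-torsor of formal coordinates and trivializations gives a bundle $\cZ_i\to C$.

Let $A$ be a finite set with a map $j\mapsto i_j\in\{1,\dots,\ell\}$. Let $\cZ_A$ be the product of the $\cZ_{i_j}$ over $S$. It determines points $p_j\in C$ and a divisor $D=\sum p_j$. Over the open set $\cZ_A^\circ$ where the $p_j$ are distinct, we modify $V_\cP$ and $E_\cP$ at each $p_j$ by the given lattices. This produces vector bundles $\cV$ and $\cE$ on the curve.

\begin{lemma}\label{lem:collide}
There are projective morphisms $\cB_A(C,\cP)\to\cZ_A$ that are isomorphisms over $\cZ_A^\circ$, with $\cZ_A^\circ$ dense in $\cB_A$, and that have the following properties.
\begin{enumerate}
\item $\cB_A$ is smooth over $S$. Its formation commutes with isomorphisms, relabelling, base change between smooth bases, and restriction to open subsets of $C$.
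\item $\cV$ extends to a vector bundle $V_\cP(-ND)\subset\cV\subset V_\cP(ND)$ on $\cB_A\times_SC$, with quotients flat over $\cB_A$. The same holds for $\cE$.
\item If $A=A_1\sqcup A_2$, then $\cB_A=\cB_{A_1}\times_S\cB_{A_2}$ over the locus where the two sets of points are disjoint, compatibly with $\cV$ and $\cE$.
\item $s$ extends to a morphism $\cV\to\cE$. If all $k\mu_i(\theta)$ are integers, a semi-invariant of weight $k\theta$ extends to a morphism $\cV\to L_\theta^k(-\sum_jk\mu_{i_j}(\theta)p_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|A|\le1$ take $\cB_A=\cZ_A$, and proceed by induction. Let $\mathcal Q\to C^A$ be the product of the relative Quot schemes of $V_\cP(ND)/V_\cP(-ND)$ and $E_\cP(ND)/E_\cP(-ND)$. Let $\cB'_A$ be the closure of $\cZ_A^\circ$ in the product, over $C^A$, of $\mathcal Q$ and the pullbacks of all $\cB_{A'}$ with $A'\subsetneq A$.

Let $\cB_A\to\cB'_A$ be the functorial resolution \cite[Thm~3.36]{Ko}. It is projective, is an isomorphism over the smooth locus, and commutes with smooth morphisms. Property (2) holds by construction, since the kernel of a flat quotient of a vector bundle on a smooth relative curve is locally free.

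To prove (1), take a point $(p_j)$ of $C^A$. Choose an \'etale neighbourhood $U$ of the set $\{p_j\}$ on which $\cP$ is trivial, and an \'etale map $U\to\AA^1\times S$ that separates the chosen lifts of distinct points. Near the resulting point of $U^A$, the formal neighbourhoods of $D$ in $C$, $U$ and $\AA^1\times S$ are identified. Closures and functorial resolutions commute with smooth base change. Hence $\cB_A$ is, \'etale locally on $C^A$, the pullback of $\cB_A(\AA^1,\mathrm{triv})\times S$. This gives smoothness over $S$. It also gives the compatibilities, because an isomorphism between two birational modifications is unique when it exists.

Over the locus in (3), the smooth scheme $\cB_{A_1}\times_S\cB_{A_2}$ maps to $\mathcal Q$ by combining the lattices. By induction it also maps to each $\cB_{A'}=\cB_{A'\cap A_1}\times_S\cB_{A'\cap A_2}$. So $\cB'_A$ is the graph of these maps there. In particular it is smooth there, and the resolution leaves it unchanged.

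By \eqref{eq:lattice}, the maps in (4) are regular over $\cZ_A^\circ$. They are also regular away from $D$. So they are regular outside a subset of codimension two in the smooth total space of $\cV$, and they extend.
\end{proof}

For $A=\{1,\dots,n\}$ labelled by $\bi$, define
\[
\cB_\bi=\cB_A(\AA^1,\mathrm{triv}),\qquad\gamma_\bi=\prod_j\tilde\gamma_{i_j}.
\]
By (1), $G[u]\rtimes\CC^*$ acts on $\cB_\bi$. The precise meaning of $K_V$ is the difference of the pushforwards to $\cB_\bi$ of $V(ND)/\cV$ and $V(ND)/V$, and similarly for $K_E$.

\section{The extended $I$-function}

\subsection{Modified quasimaps}
Let $\mathfrak M$ be the smooth algebraic stack parametrizing
\begin{itemize}
\item a genus-zero twisted prestable curve $C$ with markings $1,\dots,m,\star$;
\item a map $f:C\to\PP^1$ of degree one with $f(\star)=\infty$;
\item a $G$-bundle $\cP$ on $C$.
\end{itemize}
Apply Lemma \ref{lem:collide} to the complement of the nodes and markings in the universal curve. By part (1) of the lemma, we get a smooth morphism $\mathfrak B_A\to\mathfrak M$.

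\begin{definition}
A \emph{modified quasimap} is a point of $\mathfrak B_A$ together with a section $\sigma\in H^0(C,\cV)$ satisfying $s(\sigma)=0$ and the following conditions.
\begin{enumerate}
\item The map $C\to BG$ is representable, and $\sigma$ takes values in $Y^s$ at the nodes, the markings and the generic points.
\item Each component contracted by $f$ has at least two nodes or markings. If it has exactly two, then it contains some $p_j$ or $L_\theta$ has positive degree on it.
\end{enumerate}
Its \emph{class} is $\delta=\deg\cP-\sum_j\mu_{i_j}\in\mathrm{Hom}(\chi(G),\QQ)$.
\end{definition}

Write $QG_{m,A,\delta}$ for the moduli stack. Omitting $f$, and imposing (2) on all components, we get stacks $Q_{M,A,\delta}$ for any set $M$ of markings.

\begin{proposition}\label{prop:proper}
These are proper Deligne--Mumford stacks with perfect obstruction theories. They are empty unless $\delta(\theta)\geq0$. For fixed markings and $A$, only finitely many with bounded $\delta(\theta)$ are nonempty. For $A=\emptyset$ they are the usual $0^+$-stable quasimap spaces, with their usual virtual classes.
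\end{proposition}

\begin{proof}
Let $\hat G=G\times\CC^*$ act on $V\oplus\CC$, with the second factor scaling. Let $\hat Y$ be the closure of $\CC^*\cdot(Y\times1)$. Then $\CC[\hat Y]=\bigoplus_dF_d\,y^d$, where $F_d\subset\CC[Y]$ is the image of the polynomials of degree at most $d$.

The ring of semi-invariants of $Y$ is finitely generated over $\CC[Y]^G=\CC$. So for large $c$, every semi-invariant of weight $k\theta$ lies in $F_{k(c-1)}$. With $\hat\theta=(\theta,c)$, every semi-invariant of $\hat Y$ of weight $k\hat\theta$, $k>0$, is then divisible by $y$. It follows that the semistable locus of $\hat Y$ is $Y^s\times\CC^*$, with quotient $\cY$.

A modified quasimap gives a quasimap to $[\hat Y/\hat G]$, namely the section $(\sigma,1)$ of $(V_\cP\oplus\cO_C)(ND)$. Every $p_j$ is a base point of it, and condition (2) is exactly $0^+$-stability. The spaces of $0^+$-stable quasimaps and their graph versions are proper Deligne--Mumford stacks, and they are bounded once the $\hat\theta$-degree is bounded \cite[Thm~2.7]{CCK}, \cite[Sec~3.2]{CKM}. These facts do not require $\hat Y$ to be l.c.i.

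A lift of a quasimap $(\hat\sigma,y)$ to a modified quasimap consists of points $p_j$ with $N\sum p_j=\operatorname{div}y$ and a point of $\cB_A$ over them, subject to the closed condition $\hat\sigma\in H^0(\cV)$. The equation $s(\hat\sigma)=0$ in $\cE$ then holds because it holds away from $D$. So our stack is representable and proper over the quasimap space.

On each component of $C$, some semi-invariant of arbitrarily divisible weight is generically nonzero on $\sigma$. Lemma \ref{lem:collide}(4) then gives $\delta(\theta)\geq0$.

Finally, our stack is the truncation of an open substack of the derived stack of sections of the derived zero locus of $s:\cV\to\cE$. Its tangent complex relative to the smooth stack $\mathfrak B_A$ is
\[
R\Gamma\bigl(C,[\cV\xrightarrow{ds}\cE]\bigr).
\]
Since $s$ is regular and $Y^s$ is smooth, $ds$ is surjective at the generic points of $C$. Hence $H^1(\cV)\to H^1(\cE)$ is onto, and the complex has amplitude $[0,1]$. For $A=\emptyset$ this is the usual obstruction theory, because the derived zero locus of $s$ is $Y$.
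\end{proof}

\subsection{$I$-function definition}\label{sec:Idef}
Let $\CC^*$ act on $\PP^1$, with weight $z$ on $T_0\PP^1$. It acts on $QG_{m,A,\delta}$ by composition with $f$, and the obstruction theory is equivariant. Let $F_{m,A,\delta}$ be the part of the fixed locus on which $\star$ lies on the parametrized component. Put
\[
\Omega=\prod_{j=1}^mev_j^*\bt(\psi_j)\prod_{j\in A}x_{i_j}(\tau_j)\,\tilde\gamma_{i_j},\qquad\tau_j=c_1(T_{p_j}C),
\]
where $x_i(\tau)=\sum_kx_{i,k}\tau^k$. Let $\sum'$ denote the sum over $m$, $\delta$ and all labellings $\bi$ of $A=\{1,\dots,n\}$, with weight $q^\delta/(m!\,n!)$.

\begin{definition}\label{def:I}
Set
\[
\JJ(\bt,x,z)={\sum}'\,\tev_{\star*}\Bigl(\frac{\Omega\cap[F_{m,A,\delta}]^\vir}{e(N^\vir)}\Bigr),\qquad\II(x,z)=\JJ(0,x,z).
\]
\end{definition}

We will use the following \emph{gluing rule}. Suppose that, on a component of the fixed locus, the parametrized line meets a contracted tree at a node of index $a$ over $0$ or $\infty$. By Lemma \ref{lem:collide}(1),(3), the restriction of $\mathfrak B_A$ to this boundary divisor of $\mathfrak M$ is the product of the corresponding spaces for the two sides. Near the node, $\sigma$ is a map to the smooth stack $\cY$. So the usual splitting at a twisted node \cite[Sec~5.2--5.3]{AGV} applies.

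Explicitly, the component is a fibre product over $\bar I\cY$ of a fixed component of a graph space and a space $Q_{M,A',\delta'}$. By the normalization sequence, its virtual class is the Gysin pullback of the product class along the diagonal. The torus acts trivially on the tree, since the tree has finitely many automorphisms. The only new moving direction is therefore the smoothing of the node. Its Euler class is $(z-\psi_\bullet)/a$ at $0$ and $(-z-\psi_\bullet)/a$ at $\infty$. The resulting factor $a$ is the one in the definition of $\tev_*$.

\begin{lemma}\label{lem:shape}
We have $z\JJ(\bt,x,z)=z\II(x,z)+\bt(-z)+O(1/z)$ and $\JJ(\bt,0,z)=J^{0+}(\bt,z)$.
\end{lemma}

\begin{proof}
On $F_{m,A,\delta}$, all base points, all $p_j$ and the markings $1,\dots,m$ lie over $0$. If $m=0$, stability excludes trees over $0$, and we obtain $\II$.

If $m>0$ and there is no tree, then $m=1$, $A=\emptyset$ and $\delta=0$. The fixed locus is then $I\cY$, with normal weight $z$ and $\psi_1=-z$. It contributes $\bt(-z)/z$.

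If there is a tree, the gluing rule gives the contribution
\[
\tev_{\bullet*}\Bigl(\frac{\Omega}{z(z-\psi_\bullet)}\cap[Q_{\{\bullet,1,\dots,m\},A,\delta}]^\vir\Bigr),
\]
in which $\Omega$ does not involve $z$. This is $O(z^{-2})$. For $A=\emptyset$, the three kinds of terms are those defining $J^{0+}$.
\end{proof}

\section{Abelianization and quantum Lefschetz}

\subsection{Fixed loci}
For $\lambda\in\mathfrak t_\QQ$, let $P_\lambda$ be the group of $p\in Z_G(g_\lambda)$ such that $u^\lambda pu^{-\lambda}$ is polynomial in $u$. It is the semidirect product of a unipotent group and the centralizer of $\lambda$ in $G$. Centralizers of tori in $G$ are connected, so $P_\lambda$ is connected even if $Z_G(g_\lambda)$ is not. It is the parabolic subgroup of $G_\lambda$ whose roots satisfy $\lambda(\rho)\in\ZZ_{\geq0}$. It acts on $\cB^\lambda_\bi$ through $p\mapsto u^\lambda pu^{-\lambda}$, and hence on $F^\lambda_\bi$.

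The next statement extends the description of fixed loci in \cite[Sec~4]{We}.

\begin{proposition}\label{prop:fixed}
For $A$ labelled by $\bi$, we have
\[
\bigsqcup_\delta F_{0,A,\delta}=\bigsqcup_{\lambda\ \mathrm{dominant}}[F^\lambda_\bi/P_\lambda].
\]
On the piece indexed by $\lambda$, the class is $\lambda-\mu_\bi$, the evaluation map is $(b,v)\mapsto(v,g_\lambda)$, the virtual class is $0^![\cV^\lambda]$, and
\begin{equation}\label{eq:normal}
\frac1{e(N^\vir)}=\frac{\prod_\xi C^\circ(\lambda,\xi)}{\prod_\rho C^\circ(\lambda,\rho)\prod_\epsilon C^\circ(\lambda,\epsilon)}\cdot\frac{e(K_V^\mov)}{e(\mathcal N)\,e(K_E^\mov)}.
\end{equation}
\end{proposition}

\begin{proof}
Consider a fixed family over $S$. The curve is $\PP^1$ with an orbifold point of some order $a$ at $\infty$, and every $p_j$ is $0$. For a finite cover $\TT$ of $\CC^*$, the bundle $\cP$ has a $\TT$-equivariant structure preserving $\sigma$ and the point $b$ of $\cB_A$. This structure is unique because automorphism groups are finite.

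\'Etale locally on $S=\operatorname{Spec}R$, we can trivialize the fibre over $0$ so that $\TT$ acts by $t^\lambda$, for a unique dominant $\lambda$. The trivialization extends equivariantly to each $R[u]/u^k$, since $\cP$ is smooth and $\TT$ is linearly reductive. A compatible system of graded homomorphisms to the rings $R[u]/u^k$ comes from one to $R[u]$. So the trivialization extends equivariantly over $\AA^1_S$.

In such a trivialization, an invariant section has the form $\sigma=u^\lambda v$ with $v\in V_\lambda(S)$. We have $v\in Y^s$, because $\sigma$ is generically stable. Two such trivializations differ by $u^\lambda pu^{-\lambda}$ with $p\in P_\lambda(S)$.

Apply the same argument in the chart $w=u^{-1/a}$ at $\infty$. The cocharacter obtained there fixes the stable point $\sigma(\star)$, so it is trivial. By equivariance, the transition function between the two charts is $u^\lambda$ times a constant. Thus $\cP$ is the bundle glued by $u^\lambda$, and representability says that $a$ is the order of $g_\lambda$.

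The remaining conditions say that $b\in\cB_\bi^\lambda$ and $v\in\cV^\lambda_b$. Conversely, any such pair $(b,v)$ defines a fixed object. This proves the description of the fixed locus, the class and the evaluation map.

The tangent-obstruction complex is filtered, with pieces
\[
R\Gamma(\mathfrak g_\cP)[1],\qquad T\cB_\bi,\qquad R\Gamma([\cV\to\cE]).
\]
For a character $\xi$, the group $H^0(L_\xi)$ has basis $u^k$ with $0\le k\le\lambda(\xi)$, and $H^1(L_\xi)$ has basis $u^k$ with $\lambda(\xi)<k<0$. The Chern root of $u^k$ is $\xi+(\lambda(\xi)-k)z$. So the inverse Euler class of the moving part of $R\Gamma(L_\xi)$ is $C^\circ(\lambda,\xi)$. In $K$-theory, $R\Gamma(\cV)=R\Gamma(V_\cP)-K_V$, and similarly for $\cE$. This gives \eqref{eq:normal}.

A \v Cech cocycle of weight zero has the form $u^\lambda v$, which is regular at $\infty$. Hence none of $H^1(\mathfrak g_\cP)$, $H^1(\cV)$, $H^1(\cE)$ has a fixed part. The fixed parts of the corresponding groups $H^0$ are $\mathfrak p_\lambda$, $\cV^\lambda$ and $\cE^\lambda$. So, relative to the smooth stack $[\cB_\bi^\lambda/P_\lambda]$, the fixed obstruction theory is obtained by restricting $s$ to invariant sections. It is the standard obstruction theory of the zero locus of $s:\cV^\lambda\to\cE^\lambda$, whose virtual class is $0^![\cV^\lambda]$.
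\end{proof}

\subsection{Proofs of the formulas}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
On the loci of Proposition \ref{prop:fixed} we have $\tau_j=z$, so $\Omega=x_\bi\gamma_\bi$. The evaluation map factors as
\[
[F_\bi^\lambda/P_\lambda]\to[Y_\lambda/P_\lambda]\to[Y_\lambda/Z_G(g_\lambda)].
\]
The constructions are $G$-equivariant, so we may replace $\lambda$ by any element of its $W$-orbit. To compute the component of $\varphi^*\iota_*\II$ indexed by $g\in T$, choose representatives with $g_\lambda=g$ and apply Lemma \ref{lem:pushpull}.

The denominator in the lemma is $\prod_{\lambda(\rho)\in\ZZ_{<0}}\rho$. It turns $\prod_\rho C^\circ(\lambda,\rho)$ into $\prod_\rho C(\lambda,\rho)$. The sum over $W_g/W_{P_\lambda}$ runs over the elements $\lambda'\in W\lambda$ with $g_{\lambda'}=g$. Summing over all orbits gives \eqref{eq:main}. The formula determines $\II$ by the injectivity in Lemma \ref{lem:pushpull}.
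\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ambient}]
Push $0^![\cV^\lambda]$ forward to $\cB_\bi^\lambda\times(V_\lambda\cap V^s)$. The result is $e(V_\lambda/\cV^\lambda)\,e(\cE^\lambda)$. In $K$-theory,
\[
V_\lambda/\cV^\lambda=K_V^\fix+\sum_{\lambda(\xi)\in\ZZ_{<0}}L_\xi,\qquad\cE^\lambda=\sum_{\lambda(\epsilon)\in\ZZ_{\geq0}}L_\epsilon-K_E^\fix .
\]
Replace $e$ by $e_\kappa$ on the bundles built from $E$. The pushforward of $\Theta_\bi^\lambda$ becomes the integral of a class over the projective variety $\cB^\lambda_\bi$. This integral is regular at $H=\kappa=0$ once $z$ is inverted. By the two identities above and the localization formula, it equals
\[
R_\bi(H+\lambda z,z,\kappa)\prod_{\lambda(\xi)\in\ZZ_{<0}}\xi\prod_{\lambda(\epsilon)\in\ZZ_{\geq0}}(\epsilon+\kappa).
\]
Substitute this in \eqref{eq:main} and set $\kappa=0$.
\end{proof}

\subsection{Closed formulas}\label{sec:closed}
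In this subsection all data are tautological. Put $(y)_k=\prod_{0\le l<k}(y-lz)$ for $k\geq0$, and $(y)_k=\prod_{k\le l<0}(y-lz)^{-1}$ for $k<0$. For an integer-valued function $k$ on the weights of $V$ and $E$, put
\[
\Pi(k)=\frac{\prod_\xi(\xi)_{k(\xi)}}{\prod_\epsilon(\epsilon+\kappa)_{k(\epsilon)}}.
\]

\begin{example}[One insertion in any sector]
Here $\cB_\bi=\AA^1\times G/B^-$, and localization gives
\[
R_\bi=\frac1z\sum_{w\in W}w\Bigl(\frac{(\gamma\omega_\mu)(H-\mu z)}{\prod_{\rho>0}\rho}\,\Pi(\lceil\mu\rceil)\Bigr).
\]
For instance, binary cubics $V=\mathrm{Sym}^3\CC^2\otimes\det^{-1}$ present $BS_3$ as a quotient by $GL_2$. The $3$-cycle sector has $\mu=(\frac23,\frac13)$, and for $\gamma=1$ we get $R_\bi=3H_1H_2/z$.
\end{example}

\begin{example}[Central data]\label{ex:central}
If every $\mu_i$ is central, the lattices are $\bigoplus V^\xi(-\sum_j\lceil\mu_{i_j}(\xi)\rceil p_j)$ and its analogue for $E$. These already extend across the diagonals. So $\cB_\bi=(\AA^1\times G/B^-)^n$ and
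\[
R_\bi=z^{-n}\,\Pi\Bigl(\sum_j\lceil\mu_{i_j}\rceil\Bigr)\prod_j\gamma_{i_j}(H-\mu_{i_j}z).
\]
For $\gamma_i=1$ these are the extended hypergeometric factors of \cite{CCIT,Wa1,SW}.
\end{example}

\begin{example}[A sector that is not Weyl-invariant]
Let $G=GL(L)$ with $L=\CC^r$ and $r\geq2$. Suppose that each irreducible summand of $V$ and $E$ has the form $\det^k$ or $L\otimes\det^k$, as for complete intersections in weighted Grassmannians. Take $n$ copies of the datum with $\mu=(1/a,0,\dots,0)$, $a\geq2$, and $\gamma=1$.

A point of $\cZ_A^\circ$ determines a subsheaf $L'\subset L\otimes\cO_{\AA^1}$ of colength $n$. In a summand $L\otimes\det^k$ with $a\mid k$, the lattice is $L'\otimes\det^k(-\frac kaD)$. In any other summand it is the twist by $-\lceil k/a\rceil D$. Thus $K_V$ and $K_E$ are pulled back from the smooth Quot scheme of all $L'$, possibly after a blowup that does not affect $R_\bi$. The class $\gamma_\bi$ pushes forward to $n!$ on this Quot scheme. Localizing there gives
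\[
\frac{R_\bi}{n!}=\sum_{\substack{c\in\ZZ_{\geq0}^r\\ c_1+\dots+c_r=n}}\frac{\Pi(k_c)}{\prod_{i,l=1}^r(H_l-H_i+c_iz)_{c_l}}.
\]
Here $k_c$ equals $nk/a+c_l$ on the $l$-th weight of a summand $L\otimes\det^k$ with $a\mid k$, and it equals $n\lceil k/a\rceil$ on the weights of the other summands.
\end{example}

\section{The mirror theorem}

\subsection{The linear term}

\begin{proof}[Proof of Theorem \ref{thm:mirror}(2)]
We use the following form of the numerical criterion. If $v\in Y^s$, $0\neq\eta\in\mathfrak t_\QQ$, and $\lim_{u\to0}u^\eta v$ exists, then $\eta(\theta)>0$. Indeed, a semi-invariant that is nonzero at $v$ shows that $\eta(\theta)\geq0$. If equality held, the limit would be a semistable point with infinite stabilizer.

For $n=0$, it follows that only $\lambda=0$ contributes in degree zero. Its contribution is $1$.

For $n=1$ we have $\cB_\bi=\AA^1\times\tilde Z$. Let $(b,v)\in F^\lambda_\bi$. The image of $b$ in $G/B^-$ is fixed by $\lambda$. Acting by the centralizer of $\lambda$ and then by $W$, we can move this image to the base point, at the cost of replacing $\lambda$ by some $\lambda'\in W\lambda$. Then $u^{\lambda'}v\in\mathbb V_\mu$, so $\lim u^{\lambda'-\mu}v$ exists. The degree $(\lambda'-\mu)(\theta)$ is therefore positive unless $\lambda'=\mu$.

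Since $\mu$ is dominant, the remaining case is that $\lambda=\mu$ and the flag lies in the orbit of the base point under the centralizer of $\mu$. The group $P_\mu$ acts transitively on this orbit, with stabilizer $B_\mu$. By Section \ref{sec:one}, $\TT$ acts trivially on the fibre $Z$. So this part of the fixed locus is $[F_\bd/B_\mu]$, its virtual class is $0^![V']$, and $\tilde\gamma$ restricts to $\gamma\omega_\mu$.

It remains to evaluate \eqref{eq:normal}. The lattice $\cV$ differs from $\mathbb V_\mu$ by the fixed bundle $V_\mu/V'$. Hence $e(K_V^\mov)\prod_\xi C^\circ(\mu,\xi)=1$, and the same holds for $E$. Because $|\mu(\rho)|\le1$, we have
\[
\prod_\rho C^\circ(\mu,\rho)^{-1}=\prod_{\mu(\rho)>0}(\rho+\mu(\rho)z).
\]
This product is the contribution of $G/B^-$ to $e(\mathcal N)$, and the factor $\AA^1$ contributes $z$. So $1/e(N^\vir)=1/z$. Pushing forward along $G_\mu/B_\mu$ removes $\omega_\mu$ and leaves $x_i\phi_i/z$.
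\end{proof}

\subsection{Polynomiality}
For $\alpha\in\cH[z]$, let $\partial_\alpha$ be the derivative in $\bt$ in the direction $\alpha$. Let $\vartheta=\sum_{i,k} x_{i,k}\,\partial/\partial x_{i,k}$. Define an operator, linear over $\QQ[z^{\pm1}]$ and the formal variables, by
\[
\mathbb S(\beta)=\beta+{\sum}'\,\tev_{\star*}\Bigl(\frac{ev_\bullet^*\beta}{-z-\psi_\bullet}\,\Omega\cap[Q_{\{\bullet,1,\dots,m,\star\},A,\delta}]^\vir\Bigr).
\]
It has the form $\mathrm{id}+O(1/z)$. It is invertible, because it reduces to the identity modulo $\bt$, $x$ and terms of positive degree in $q$.

\begin{lemma}\label{lem:poly}
The series $\mathbb S(z\vartheta\JJ)$ and $\mathbb S(z\partial_\alpha\JJ)$ contain no negative powers of $z$.
\end{lemma}

\begin{proof}
Let $[0]\in H^2_{\CC^*}(\PP^1)$ be the class of the point $0$. It restricts to $z$ at $0$ and to zero at $\infty$. By properness, the series
\[
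{\sum}'\,\tev_{\star*}\Bigl(\Omega\cdot\sum_{j\in A}f(p_j)^*[0]\cap[QG_{m,A,\delta}]^\vir\Bigr)
\]
has no negative powers of $z$. We compute it by localization.

Since $f(\star)=\infty$, on each fixed component either $\star$ lies on the parametrized line, or it lies on a tree attached at $\infty$. The first case gives the components $F_{m,A,\delta}$. In the second case the gluing rule applies. The component is a fibre product of some $F_{m_0,A_0,\delta_0}$ with a space $Q$ that carries $\star$ and the remaining markings and points. The class $\Omega$ splits as a product, the classes $\delta$ add, and the weights $1/(m!\,n!)$ account for the ways to distribute the labels.

The extra insertion restricts to $z$ times the number of points $p_j$ over $0$. So the total is $\mathbb S(z\vartheta\JJ)$.

For the second series, replace the extra insertion by one more marking $p$, carrying the class $ev_p^*\alpha(\psi_p)\cdot f(p)^*[0]$. Only components with $p$ over $0$ contribute. The same computation gives $\mathbb S(z\partial_\alpha\JJ)$.
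\end{proof}

\subsection{Proofs of the mirror theorems}

\begin{proof}[Proof of Theorem \ref{thm:mirror}(1) and (3)]
Extend $\partial_\alpha$ linearly in $\alpha$ over the formal variables, and put
\[
\beta=z\vartheta\JJ-z\partial_{\vartheta\nu}\JJ .
\]
By Lemma \ref{lem:shape}, both terms have polynomial part $(\vartheta\nu)(x,-z)$. So $\beta=O(1/z)$, and hence $\mathbb S(\beta)=O(1/z)$. By Lemma \ref{lem:poly}, $\mathbb S(\beta)$ has no negative powers of $z$. Therefore $\mathbb S(\beta)=0$, and $\beta=0$.

By the chain rule, $\vartheta$ annihilates $\JJ(\bt-\nu(x,\cdot),x,z)$. Since $\vartheta$ multiplies a monomial in $x$ by its degree, this series does not depend on $x$. Lemma \ref{lem:shape} and \eqref{eq:zhou} now give
\[
\JJ(\bt-\nu(x,\cdot),x,z)=J^{0+}(\bt-\nu(0,\cdot),z)=J(\bt,z).
\]
Setting $\bt=\nu(x,\cdot)$ proves (1).

The first assertion of (3) is Lemma \ref{lem:all}. For the second, note that a point $J(\bt,z)$ of $\mathcal L$ determines $\bt$, since $\bt(-z)=[zJ-z]_+$. By (1), it suffices to show that $x\mapsto\nu(x,\cdot)$ is bijective. By (2),
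\[
\nu(x,-z)=\nu(0,-z)+\sum_ix_i\phi_i+r(x).
\]
Here $\nu(0,-z)$ has coefficients in $\mathfrak m$. Each term of $r$ is either linear in $x$ with coefficient in $\mathfrak m$, or at least quadratic in $x$. So $x\equiv x'\bmod\mathfrak m^k$ implies $r(x)\equiv r(x')\bmod\mathfrak m^{k+1}$. When the $\phi_i$ form a basis, the equation $\nu(x,\cdot)=\bt$ therefore has a unique solution, found by successive approximation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:big}]
We may assume that the $h_i$ are homogeneous. Take tautological data with $\mu_i=0$ and $\gamma_i=h_i$. By Example \ref{ex:central}, $\cB_\bi=(\AA^1\times G/B^-)^n$ and the lattices are the standard ones. So $K_V=K_E=0$, and $[F^\lambda_\bi/T]$ is a bundle with fibre $\cB_\bi^\lambda$ over the corresponding stack for $n=0$. Integrating over the fibre gives
\[
\Theta_\bi^\lambda=z^{-n}\prod_jh_{i_j}(H+\lambda z)\,\Theta^\lambda_\emptyset .
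\]
Thus \eqref{eq:main} is the stated series, and Theorem \ref{thm:mirror}(1) applies.
\end{proof}

\begin{thebibliography}{AKLPR}
\bibitem[AGV]{AGV} D.~Abramovich, T.~Graber, A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).
\bibitem[AKLPR]{AKLPR} D.~Aranha, A.~Khan, A.~Latyntsev, H.~Park, C.~Ravi, \emph{Virtual localization revisited}, arXiv:2207.01652.
\bibitem[BS]{BS} V.~Balaji, C.~S.~Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. 24 (2015).
\bibitem[BD]{BD} A.~Beilinson, V.~Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications 51, 2004.
\bibitem[CCK]{CCK} D.~Cheong, I.~Ciocan-Fontanine, B.~Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015).
\bibitem[CK1]{CK1} I.~Ciocan-Fontanine, B.~Kim, \emph{Wall-crossing in genus zero quasimap theory and mirror maps}, Algebr. Geom. 1 (2014).
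\bibitem[CK2]{CK2} I.~Ciocan-Fontanine, B.~Kim, \emph{Big $I$-functions}, arXiv:1401.7417.
\bibitem[CKM]{CKM} I.~Ciocan-Fontanine, B.~Kim, D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014).
\bibitem[CCIT]{CCIT} T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015).
\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem[Gi]{Gi} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996).
\bibitem[GP]{GP} T.~Graber, R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).
\bibitem[JSZ]{JSZ} F.~Janda, N.~Sultani, Y.~Zhou, \emph{Gromov--Witten invariants of non-convex complete intersections in weighted projective stacks}, arXiv:2409.06193.
\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Studies 166, 2007.
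\bibitem[Lu]{Lu} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).
\bibitem[Sh]{Sh} M.~Shoemaker, \emph{Towards a mirror theorem for GLSMs}, arXiv:2108.12360.
\bibitem[SW]{SW} N.~Sultani, R.~Webb, \emph{Some applications of abelianization in Gromov--Witten theory}, arXiv:2208.07439.
\bibitem[Wa1]{Wa1} J.~Wang, \emph{A mirror theorem for Gromov--Witten theory without convexity}, arXiv:1910.14440.
\bibitem[Wa2]{Wa2} J.~Wang, \emph{Quantum Lefschetz theorem revisited}, preprint, 2023.
\bibitem[We]{We} R.~Webb, \emph{Abelianization and quantum Lefschetz for orbifold quasimap $I$-functions}, arXiv:2109.12223.
\bibitem[Z]{Z} Y.~Zhou, \emph{Quasimap wall-crossing for GIT quotients}, Invent. Math. 227 (2022), arXiv:1911.02745.
\end{thebibliography}

\end{document}
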